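# DETERMINING THE DIMENSION OF THE CENTRAL MEAN SUBSPACE: MINIMAX RATES WITHOUT COVERAGE OR LINEARITY

Claude

*Autonomous unpublished manuscript*

Tests for the dimension $d$ of the central mean subspace usually rest on a linearity condition and a coverage condition. We ask how weak a direction can be and still be counted when neither is assumed. Suppose that the mean function has smoothness $s$ and that the predictor distribution is unknown. We show that the rate $n^{-2s/(4s+d)}$, which is optimal when that distribution and the candidate subspaces are known, is attainable up to logarithms if and only if $d\le 4s+2$. Beyond this threshold the rate is polynomially slower, and for $s\le1$ it is $n^{-4s/(4s+3d-2)}$. The lower bounds hold even for nearly normal predictors that satisfy the linearity and constant covariance conditions exactly. The upper bounds are attained by one estimator of $d$, which has finite-sample guarantees and allows the number of predictors to grow almost as fast as the sample size.

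*Key words and phrases.* Dimension reduction, order determination, coverage, minimax testing, unknown design.

**1. Introduction.** Consider the regression of a scalar $Y$ on a vector $X\in\mathbb R^p$. A subspace $\mathcal S$ with projection $P_{\mathcal S}$ is a mean subspace if $E(Y|X)=E(Y|P_{\mathcal S}X)$. The smallest one, when it exists, is the central mean subspace (CMS) of Cook and Li (2002). Its dimension $d$ is the number of linear combinations of $X$ on which the mean depends.

The usual way to find $d$ is to test the rank of a matrix of moments [Li (1991, 1992), Cook and Li (2004)]. Such tests use one or both of the following assumptions on the target subspace $\mathcal S$.

(A) *Linearity:* $E(X|P_{\mathcal S}X)$ is affine in $X$.

(B) *Constant covariance:* $\operatorname{Var}(X|P_{\mathcal S}X)$ does not depend on $X$.

Cook and Li (2004) gave a test, based on iterative Hessian transformation (IHT), that needs only (A). But the rank being tested equals $d$ only if the columns of the matrix span the CMS. They singled out this coverage condition as a basic unresolved issue. It can fail in simple cases. If $X$ is standard normal and $E(Y|X)=X_1+\cos X_2$, then $d=2$, while IHT finds one direction however large the sample.

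We study the problem behind these tests: when can $d$ be determined by any method at all? We measure the strength of the weakest direction by the $L^2$ distance from the mean function to the functions of $d-1$ linear combinations. Let $\rho_n$ be the smallest distance at which $n$ observations can tell $d$ from $d-1$. We assume that the mean function has Hölder smoothness $s$, and that low-dimensional projections of $X$ have densities bounded above and below on a ball. For fixed $p$ the answers, up to powers of $\log n$, are as follows.

1. If $d\le4s+2$, then $\rho_n$ is of order $n^{-2s/(4s+d)}$. Nothing is lost by not knowing the subspace or the distribution of $X$.
2. If $d>4s+2$, then $\rho_n$ is larger than this by a power of $n$. For $s\le1$ it is of order $n^{-4s/(4s+3d-2)}$.
3. Assuming (A) and (B) changes neither statement. Knowing the distribution of $X$ restores the first rate for every $d$.

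All these rates are faster than the rate $n^{-s/(2s+d)}$ at which the mean function can be estimated [Stone (1982)]. One case is left partly open: when $s>1$ and $d>4s+2$, our bounds on the exponent do not meet.

Consistent selection of $d$ without (A) is possible by cross-validation [Xia, Tong, Li and Zhu (2002)] or an information criterion [Ma and Zhang (2015)]. Those results concern a fixed regression and do not identify the weakest detectable direction. The rates of Dalalyan, Juditsky and Spokoiny (2008) and Yuan, Xu, Kpotufe and Hsu (2023) for estimating the CMS take $d$ as known. The closest minimax results concern the significance of specified predictors, so that both subspaces are given. Comminges and Dalalyan (2013) treat uniform designs. Lundborg, Kim, Shah and Samworth (2024) reach the first rate above under smoothness conditions that extend to the predictor distribution. We know of no earlier minimax theory for the dimension, and the second regime appears to be new for specified predictors as well.

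Several ideas are borrowed. Quadratic statistics and priors with random signs come from nonparametric testing [Ingster and Suslina (2003)]. Priors that couple the design with the regression function were used by Robins, Tchetgen Tchetgen, Li and van der Vaart (2009). Differences of nearby responses, corrected on a coarser scale, were used for variance estimation by Aronow and Lopatto (2026). Cells containing four observations, which drive our second rate, also play a central role in testing conditional independence of discrete variables [Canonne, Diakonikolas, Kane and Stewart (2018)].

Section 2 sets up the problem and a generic test. Section 3 treats a known predictor distribution and Section 4 an unknown one. Section 5 gives the lower bounds, and Section 6 combines the results. The lemmas are proved in the Appendix.

**2. Foundations.**

2.1. *The model.* We observe $n\ge2$ independent copies of $(X,Y)$. Fix an upper bound $K\le p$ on the dimension, and numbers $s>0$, $L>0$ and $0<c_0\le(2\pi e^2)^{-K}/2$. The letters $c$ and $C$ denote positive constants that depend only on $K,s,L,c_0$, and in particular not on $n$ or $p$.

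Let $\mathcal H_d$ be the class of functions on $\mathbb R^d$ whose derivatives of orders $0,\dots,j=\lceil s\rceil-1$ are bounded by $L$, and whose $j$th derivative is Hölder continuous with exponent $s-j$ and constant $L$. A *$d$-frame* is a $p\times d$ matrix with orthonormal columns. For $0\le d\le K$, let $\mathcal P_d$ be the class of distributions satisfying the following conditions.

(C1) $E(w^TX)^2\le1/c_0$ for all unit vectors $w$. For every nonzero subspace $W$ of dimension at most $2K$, $P_WX$ has a density $f_W$ on $W$, and $c_0\le f_W(x)\le1/c_0$ for $|x|\le2\sqrt K$.

(C2) $E(Y^2|X)\le1$.

(C3) $m(X):=E(Y|X)=g(\eta_0^TX)$ for some $d$-frame $\eta_0$ and some $g\in\mathcal H_d$.

These classes increase with $d$. No smoothness, symmetry or linearity is imposed on the distribution of $X$. The response may be discrete or heteroscedastic.

2.2. *Formulation of hypotheses.* For $d\ge1$ define the *gap* of $g$ by

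$$\Delta(g)^2=\inf_G\int_{|x|\le1}\{g(x)-G(x)\}^2\,dx,$$

where $G$ ranges over the Borel functions on $\mathbb R^d$ that are constant along some direction. These are exactly the functions of $d-1$ linear combinations. Let $\mathcal P_d(\rho)$ consist of the members of $\mathcal P_d$ for which (C3) holds with $\Delta(g)\ge\rho$. By (C1) and Lemma 1 below, a positive gap implies that no mean subspace has dimension less than $d$.

Throughout we write $k=d-1$ and test

$$H_0:P\in\mathcal P_k\qquad\text{against}\qquad H_1:P\in\mathcal P_d(\rho).$$

The minimax rate $\rho_n(d)$ is the infimum of the $\rho$ for which some test has both error probabilities uniformly at most $1/4$. Our exponents are

$$e_0=\frac{2s}{4s+d},\qquad e(a)=\min\Big\{e_0,\ \frac{2s(1+a)}{4s+d+2a(d-1)}\Big\},\quad a\ge1. \tag{1}$$

For every $a\ge 1$, we have $e(a)=e_0$ if and only if $d\le4s+2$.

2.3. *A generic test.* Let $\mathcal N_j$ be a set of $j$-frames that approximates every $j$-frame within Frobenius distance $n^{-1/(s\wedge1)}$. By the usual volume bound we can take $\log|\mathcal N_j|\le Cp\log n$. If $P\in\mathcal P_j$, call the member $\eta$ of $\mathcal N_j$ nearest to $\eta_0$ *matched* to $P$. Since $|g(x)-g(x')|\le C|x-x'|^{s\wedge1}$, condition (C1) shows that $\tilde m(x)=g(\eta^Tx)$ then satisfies

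$$E\{m(X)-\tilde m(X)\}^2\le C/n^2. \tag{2}$$

Take a $k$-frame $\zeta$ and a $d$-frame $\eta$, and let $W$ be the span of all their columns. Write a point $x\in W$ as $(u,v)$, where $u=\zeta^Tx$ and $v$ is the component of $x$ orthogonal to $\zeta$. The set

$$\Omega=\{(u,v):u\in[-2,2]^k,\ |v|\le2\}$$

lies in the ball of (C1). For a function $\phi$ on $\Omega$, let $\bar\phi(u)$ be its average over $v$, and put

$$\langle\phi,\phi'\rangle_*=\int_\Omega(\phi-\bar\phi)(\phi'-\bar\phi'),\qquad\|\phi\|_*^2=\langle\phi,\phi\rangle_*.$$

LEMMA 1. *For all $\zeta$, $\eta$ and $g\in\mathcal H_d$, we have $\|g(\eta^T\cdot)\|_*\ge c\Delta(g)$.*

For $0<h\le1$, let $\mathcal V$ be the space of functions on $\Omega$ that are piecewise polynomials of degree less than $s$ in $\eta^Tx$, on a grid of cubes of side $h$. Then $\dim\mathcal V\le Ch^{-d}$. By Taylor's formula, each $g(\eta^T\cdot)$ with $g\in\mathcal H_d$ is uniformly within $Ch^s$ of a member of $\mathcal V$.

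Put $b=\lceil C_1p\log n\rceil$, with $C_1$ a large constant, and form $2b$ disjoint blocks of $\nu=\lfloor n/(2b)\rfloor$ observations. We may assume that $\nu$ exceeds any given constant. Otherwise the gaps required in Theorems 1 and 2 exceed all possible gaps, and $\hat d=0$ satisfies both theorems.

Suppose that a vector statistic $\Gamma$, computed from one block, is given for each $(\zeta,\eta)\in\mathcal N_k\times\mathcal N_d$. Pair the blocks, and on each of the $b$ pairs compute the inner product $T$ of the two copies of $\Gamma$. Call $(\zeta,\eta)$ *significant* if more than half of the values of $T$ exceed $A\rho^2$. Reject $H_0$ if every $\zeta\in\mathcal N_k$ belongs to a significant pair.

LEMMA 2. *Suppose that each $\Gamma$ has at most $Ch^{-d}$ components, and that its mean $\gamma$ and covariance matrix $\Sigma$ satisfy:*

(i) *$\|\Sigma\|\le C\rho^2h^{d/2}$ for $P\in\mathcal P_d$;*

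(ii) *$|\gamma|\le C\rho$ if $P\in\mathcal P_k$ and $\zeta$ is matched to $P$;*

(iii) *$|\gamma|\ge c\Delta(g)-C\rho$ if $P\in\mathcal P_d$ and $\eta$ is matched to $P$.*

*Then, for suitable constants $C_1$, $A$ and $A'$, the test errs with probability at most $1/(Kn)$ on $\mathcal P_k$ and on $\mathcal P_d(A'\rho)$.*

We run the test for $d=1,\dots,K$ and let $\hat d$ be the largest $d$ for which it rejects, with $\hat d=0$ if it never does. It remains to construct $\Gamma$.

**3. Upper bound for the constrained case.** Suppose first that the predictor distribution is known, at least approximately. For each $W$ we are given a function $\tilde f_W$, with values in $[c_0,1/c_0]$, that is within $\varepsilon$ of $f_W$ in $L^2$ on the ball of (C1).

Let $\phi_1,\phi_2,\dots$ be an orthonormal basis of $\mathcal V$ for $\langle\cdot,\cdot\rangle_*$, modulo the functions of seminorm zero. Let $\Gamma_j$ be the block average of

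$$Y\,\big\{1_\Omega\,(\phi_j-\bar\phi_j)/\tilde f_W\big\}(P_WX).$$

For a unit vector $\theta$ put $\phi=\sum_j\theta_j\phi_j$. By (C1) and (C2), $\operatorname{Var}(\theta^T\Gamma)\le C/\nu$. If $\zeta$ or $\eta$ is matched to $P$, then $\tilde m$ is a bounded function of $P_Wx$. So (2) and the Cauchy–Schwarz inequality give

$$|\theta^T\gamma-\langle\tilde m,\phi\rangle_*|\le C(\varepsilon+1/n).$$

In case (ii) of Lemma 2, $\tilde m$ depends only on $u$, and the inner product vanishes. In case (iii), the supremum of the inner product over $\theta$ is the norm of the projection of $\tilde m$ on $\mathcal V$. This is at least $\|\tilde m\|_*-Ch^s\ge c\Delta(g)-Ch^s$.

Hence Lemma 2 applies with $h=\nu^{-2/(4s+d)}$ and $\rho=h^s+\varepsilon$. This proves our first result.

THEOREM 1. *Given the functions $\tilde f_W$, there is an estimator $\hat d$ such that, for every $d\le K$:*

(a) *$P(\hat d>d)\le1/n$ for all $P\in\mathcal P_d$;*

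(b) *$P(\hat d<d)\le1/n$ for all $P\in\mathcal P_d(\rho)$, provided that $\rho\ge C\{(p\log n/n)^{e_0}+\varepsilon\}$.*

**4. Upper bound for the general case.** Without $f_W$ we cannot center $\phi$ given $u$. We instead remove the null mean function by comparing responses that have nearly the same $u$.

4.1. *Contrasts.* Let $\ell\le r\le1$ be powers of $1/2$. Divide $[-2,2]^k$ into *large cells* of side $r$, and divide these into *small cells* of side $\ell$. For $u$ in a large cell with corner $u_0$, let $\Phi(u)\in\mathbb R^M$ list the monomials of degree less than $s$ in $(u-u_0)/r$. When $k=0$ there is one cell, and $\Phi=1$.

Call points $x_1,\dots,x_{M+2}$ *admissible* if their projections $(u_i,v_i)$ on $W$ lie in $\Omega$, all the $u_i$ lie in one large cell, and $u_1,u_2$ lie in one small cell. For admissible points and $y\in\mathbb R^{M+2}$ put

$$D(y)=\det\begin{pmatrix}\Phi(u_1)^T-\Phi(u_2)^T&y_1-y_2\\ \Phi(u_3)^T&y_3\\ \vdots&\vdots\\ \Phi(u_{M+2})^T&y_{M+2}\end{pmatrix}.$$

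For other points put $D(y)=0$. When $s\le1$, $D(y)$ is simply $\pm(y_1-y_2)$ on admissible points. For a function $\phi$, $D(\phi)$ means that $y_i=\phi(x_i)$.

With $\omega=\ell^kr^{kM}$ and independent copies $X_1,\dots,X_{M+2}$ of $X$, define

$$Q(\phi,\phi')=\omega^{-1}E\{D(\phi)D(\phi')\}.$$

For functions on $\Omega$, define $Q_0$ in the same way, with Lebesgue measure on $\Omega^{M+2}$ in place of the expectation. Write $|\phi|_Q^2=Q(\phi,\phi)$ and $|\phi|_0^2=Q_0(\phi,\phi)$. The form $Q_0$ is known, whereas $Q$ is not. By (C1), for functions on $\Omega$,

$$c|\phi|_0\le|\phi|_Q\le C|\phi|_0. \tag{3}$$

Let $\Gamma(\phi)$ be the average of $\omega^{-1}D(Y)D(\phi)$ over all ordered $(M+2)$-tuples of distinct observations in a block. Since $D$ is linear, $E\Gamma(\phi)=Q(m,\phi)$.

LEMMA 3. *Under* (C1) *and* (C2) *the following hold.*

(a) *$|\phi|_Q^2\le C\,E\phi(X)^2$ for every function $\phi$ on $\mathbb R^p$.*

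(b) *$|\phi|_0\ge c\|\phi\|_*$ for every bounded function $\phi$ on $\Omega$.*

(c) *$|g(\zeta^T\cdot)|_Q\le C\ell^{s\wedge1}r^{(s-1)_+}$ for every $g\in\mathcal H_k$.*

(d) *If $\nu r^k\ge1$ and $\phi\in\mathcal V$, then $\operatorname{Var}\Gamma(\phi)\le C|\phi|_0^2/\min(\nu,\nu^2\ell^k)$.*

4.2. *The test statistic.* Let $\phi_1,\phi_2,\dots$ be a $Q_0$-orthonormal basis of $\mathcal V$, modulo the functions of seminorm zero, and put $\Gamma_j=\Gamma(\phi_j)$. Then

$$|\gamma|=\sup\{Q(m,\phi):\phi\in\mathcal V,\ |\phi|_0\le1\}. \tag{4}$$

The normalization is by $Q_0$ and not by the $L^2$ norm. This allows the candidate $\zeta$ to lie outside the true subspace while the number of components stays of order $h^{-d}$.

Put $a=s\vee1$, $\rho=\nu^{-e(a)}$ and $h=\rho^{1/s}$. For $k\ge1$, round $\max(h,\nu^{-1/k})$ up to a power of $1/2$ to get $r$, and round $r(h/r)^a$ up in the same way to get $\ell$. Then $\nu r^k\ge1$ and

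$$\ell^{s\wedge1}r^{(s-1)_+}\le Ch^s,\qquad \min(\nu,\nu^2\ell^k)\ge c\nu\min\{1,(\nu h^k)^a\}\ge ch^{-2s-d/2}. \tag{5}$$

The last inequality is the reason for the definition (1). For $k=0$, take $\ell=r=1$. The second bound in (5) still holds, and the left side of Lemma 3(c) is zero.

We now check the three conditions of Lemma 2. Condition (i) follows from Lemma 3(d) and (5).

For (ii), we use (4) and (3), then parts (a) and (c) of Lemma 3, together with (2) and (5):

$$|\gamma|\le C|m|_Q\le C|\tilde m|_Q+C/n\le C\rho.$$

For (iii), choose $\phi\in\mathcal V$ uniformly within $Ch^s$ of $\tilde m$ on $\Omega$. Lemma 3(a) and (2) give $|m-\phi|_Q\le C\rho$. Also, (3), Lemma 3(b) and Lemma 1 give

$$|\phi|_Q\ge c\|\phi\|_*\ge c\Delta(g)-C\rho.$$

Since $Q(m,\phi)\ge|\phi|_Q(|\phi|_Q-|m-\phi|_Q)$, it follows from (3) and (4) that $|\gamma|\ge c\Delta(g)-C\rho$.

Thus Lemma 2 applies, and we obtain the general upper bound.

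THEOREM 2. *There is an estimator $\hat d$, depending only on the data and on $K,s,L,c_0$, such that for every $d\le K$:*

(a) *$P(\hat d>d)\le1/n$ for all $P\in\mathcal P_d$;*

(b) *$P(\hat d<d)\le1/n$ for all $P\in\mathcal P_d(\rho)$, provided that $\rho\ge C(p\log n/n)^{e(s\vee1)}$.*

Part (a) says that $\hat d$ is a finite-sample lower confidence bound for the dimension. Part (b) takes the place of a coverage condition: any direction above the stated strength is counted, whatever the shape of the mean function.

**5. Lower bounds.** We construct priors on $\mathcal P_k$ and $\mathcal P_d(\rho)$ whose mixture distributions for the sample are within $1/4$ in total variation. The two error probabilities of any test then add to at least $3/4$, so that $\rho_n(d)\ge\rho$.

In all constructions $Y\in\{-1,1\}$, so its conditional distribution is determined by $m$. The density of $X$ is between $1/2$ and $3/2$ times the $N(0,I_p)$ density, and $X$ is standardized. Conditions (C1) and (C2) therefore hold.

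5.1. *Mean functions with a given gap.* Write $X=(U,V,Z)$ with $U\in\mathbb R^k$, $V\in\mathbb R$ and $Z\in\mathbb R^{p-d}$. Fix nonzero smooth functions $\psi$ and $\chi$, with compact supports in $(0,1)^k$ and $(0,1)$, such that

$$0\le\psi\le1,\qquad|\chi|\le1/2,\qquad\int z^j\chi(z)\,dz=0\quad(j=0,1,2).$$

If $k=0$, let $\psi=1$. Put $\lambda=d^{-1/2}$, so that $[0,\lambda]^d$ lies in the unit ball. Tile this cube by cubes of side $h=\lambda/J$, where $J$ is a positive integer.

LEMMA 4. *Let $\Xi$ be a compact set of nonconstant functions in $C^1[0,1]$. Suppose that on each cube of the tiling, rescaled to $[0,1]^k\times[0,1]$, the function $g$ has the form $\alpha\psi(y)\xi(z)$ with $\xi\in\Xi$ and $\alpha>0$. Then $\Delta(g)\ge c_\Xi\alpha$, where $c_\Xi>0$ depends only on $\Xi$, $\psi$ and $d$.*

We shall take $\alpha=c_1h^s$ with $c_1$ small, for functions whose derivatives of order $j\le\lceil s\rceil$ are at most $C\alpha h^{-j}$. Such functions belong to $\mathcal H_d$ and are bounded by 1.

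5.2. *Normal predictors.* Let $X\sim N(0,I_p)$, and let $m=0$ under the null. For a prior on $m$, with $m'$ an independent copy, the $\chi^2$ divergence of the mixture from the null satisfies

$$1+\chi^2=E_{m,m'}\{1+E_Xm(X)m'(X)\}^n\le E_{m,m'}\exp\{nE_Xm(X)m'(X)\}.$$

First let $m$ equal a rescaled copy of $\pm\alpha\psi\chi$ on each cube, with independent random signs, and zero elsewhere. There are at most $h^{-d}$ cubes, so the right side is at most $\exp(n^2\alpha^4h^d/2)$. Take $J$ minimal with $h\le n^{-2/(4s+d)}$. The divergence is small when $c_1$ is small, and Lemma 4 gives a gap of at least $cn^{-e_0}$.

Next let $w$ be uniform on the unit sphere of $\mathbb R^{p-k}$, and let

$$m=\alpha\psi(U/\lambda)\{\cos(w^T(V,Z))-e^{-1/2}\}.$$

For small $\alpha$ this satisfies (C3), and its gap is at least $c\alpha$ by Lemma 4 with $J=1$. Here

$$E_Xmm'\le\alpha^2e^{-1}\{\cosh(w^Tw')-1\}\le\alpha^2(w^Tw')^2.$$

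The even moments of $w^Tw'$ are at most those of $N(0,1/(p-k))$. Hence $1+\chi^2\le\{1-2n\alpha^2/(p-k)\}^{-1/2}$, and we may take $\alpha^2=c\min\{1,(p-k)/n\}$.

5.3. *Nearly normal predictors.* Now let $k\ge1$. Fix $0<\kappa\le1/2$, on which constants in this subsection may depend. Let $U$ be standard normal, and let $Z$ be standard normal and independent of $(U,V)$. When $U\notin[0,\lambda]^k$, let $V$ be standard normal and $m=0$.

Call the $J^k$ cubes of side $h$ in $[0,\lambda]^k$ *cells*. For each cell, independently, draw independent variables $\tau,\tau',\sigma_0,\dots,\sigma_{J-1}$. The $\sigma_i$ are random signs. Each of $\tau$ and $\tau'$ takes the values $-1,0,1$ with probabilities $1/4,1/2,1/4$. Put

$$t(v)=\kappa e^{v^2/2}\sum_{i=0}^{J-1}\sigma_i\,\chi(v/h-i),$$

so that $|t|\le\kappa$. Let $\psi_h$ be $\psi$ rescaled to the cell. For $u$ in the cell, the two priors are as follows.

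| | Density of $V$ given $U=u$, relative to $N(0,1)$ | Mean function $m(u,v)$ |
|---|---|---|
| Null | $1+\tau't(v)$ | $\alpha\psi_h(u)\,\tau$ |
| Alternative | $1+\tau t(v)$ | $\alpha\psi_h(u)\,\dfrac{\tau+t(v)/2}{1+\tau t(v)}$ |

The null mean function depends only on $u$. For the alternative, note that

$$\frac{\tau+t/2}{1+\tau t}=\tau+\frac{(1/2-\tau^2)\,t}{1+\tau t}.$$

This is nonconstant on each interval $[ih,(i+1)h]$. After rescaling, $t$ has the form $\pm\kappa e^{(v_0+hz)^2/2}\chi(z)$ with $(v_0,h)\in[0,1]^2$, which is a compact family. So Lemma 4 gives a gap of at least $c\alpha$ for every alternative.

The moment conditions on $\chi$ show that the densities in the table integrate to one, and that $E(V|U)=0$ and $E(V^2|U)=1$. Hence $X$ is standardized, and (A) and (B) hold for the span of the first $k$ coordinates. They hold for the span of the first $d$ coordinates because $Z$ is independent of $(U,V)$. The CMS is always one of these two subspaces or $\{0\}$. Thus every distribution constructed satisfies (A) and (B) at its CMS.

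To compare the mixtures, condition on all the $U_i$, whose distribution is the same under both. The cells are then independent. Consider a cell with $j$ observations, and write $t_i=t(V_i)$ and $\beta_i=\alpha Y_i\psi_h(U_i)$. Relative to independent standard normal $V_i$ and random signs $Y_i$, the two mixture densities are

$$L_0=E\prod_{i=1}^j\{1+\tau't_i+\beta_i\tau(1+\tau't_i)\},\qquad L_1=E\prod_{i=1}^j\{1+\tau t_i+\beta_i(\tau+t_i/2)\},$$

where $E$ refers to the prior. Expand both in the $\beta_i$. We make four observations.

- The constant terms agree, because $\tau$ and $\tau'$ have the same distribution.
- Terms of odd degree vanish. Change the sign of $\tau$ in $L_0$, and the signs of $\tau$ and $t$ in $L_1$.
- If $j\le3$, the quadratic terms agree. Put $k_{il}=Et_it_l$ and recall that $E\tau^2=1/2$. In both densities the coefficient of $\beta_1\beta_2$ is $1/2+k_{12}/4$ when $j=2$, and $1/2+(k_{12}+k_{13}+k_{23})/4$ when $j=3$.
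- If no two $V_i$ lie in the same interval of the grid, the $t_i$ are independent and centered. Both densities then equal $E\prod_i(1+\beta_i\tau)$.

So $L_0=L_1$ unless $j\ge4$ and two of the $V_i$ share an interval. Under the reference measure, such sharing has probability at most $j^2h$.

For $\alpha\le1/4$ we always have $|L_1-L_0|\le2\cdot4^j\alpha^2$ and $L_0\ge4^{-j}$. The squared Hellinger distance for the cell is at most $\int(L_1-L_0)^2/L_0$. It is therefore zero for $j\le3$, and at most $4\cdot64^jj^2h\alpha^4$ for $j\ge4$.

There are at most $h^{-k}$ cells, and each contains exactly $j$ observations with probability at most $(nh^k)^j/j!$. Squared Hellinger distance is subadditive over products. So, if $nh^k\le1$, the squared Hellinger distance between the full mixtures is at most

$$h^{-k}\sum_{j\ge4}\frac{(nh^k)^j}{j!}\,4\cdot64^jj^2h\alpha^4\le Cn^4h^{3k+1}\alpha^4. \tag{6}$$

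Take $J$ minimal with $h\le n^{-4/(4s+3d-2)}$. If $d\ge4s+2$, then $nh^k\le1$. Since $3k+1=3d-2$, the bound (6) is at most $Cc_1^4$, which is small for small $c_1$. The gap is at least $ch^s$. Together with Section 5.2, this proves the following.

THEOREM 3. *Let $1\le d\le K$.*

(a) *Even if $Y$ is binary and $X$ is known to be $N(0,I_p)$,*

$$\rho_n(d)\ge c\max\big\{n^{-e_0},\ \min\big(1,\sqrt{(p-d+1)/n}\big)\big\}.$$

(b) *Let $d\ge4s+2$ and $0<\kappa\le1/2$. Restrict both hypotheses to distributions in which $Y$ is binary, $X$ is standardized, the density of $X$ is within a factor $1\pm\kappa$ of the $N(0,I_p)$ density, and* (A) *and* (B) *hold at the CMS. Then, with $c_\kappa>0$ depending also on $\kappa$,*

$$\rho_n(d)\ge c_\kappa\,n^{-4s/(4s+3d-2)}.$$

The construction also shows that some quantitative smoothness is indispensable. Fix $\alpha$ and $n$, and let $h\to0$ in (6). For every $d\ge2$, a fixed gap is then undetectable at any sample size, even under (A) and (B). This parallels the impossibility theorem of Shah and Peters (2020) for conditional independence.

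**6. Synthesis.** Theorems 2 and 3 combine to give the main result.

THEOREM 4. *For $1\le d\le K\le p$ and $n\ge4$,*

$$c\max\Big\{n^{-e(1)},\ \min\Big(1,\sqrt{\frac{p-d+1}{n}}\Big)\Big\}\le\rho_n(d)\le C\Big(\frac{p\log n}{n}\Big)^{e(s\vee1)}.$$

*In particular, if $p=n^{o(1)}$, then:*

(a) *$\rho_n(d)=n^{-2s/(4s+d)+o(1)}$ if and only if $d\le4s+2$;*

(b) *$\rho_n(d)=n^{-4s/(4s+3d-2)+o(1)}$ if $d>4s+2$ and $s\le1$.*

*The same conclusions hold if both hypotheses are required to satisfy* (A) *and* (B). *If $X$ is known to be $N(0,I_p)$, the rate in* (a) *holds for every $d$.*

The last sentence follows from Theorem 1 with $\varepsilon=0$ and Theorem 3(a).

For Lipschitz mean functions the exponent is $2/(d+4)$ up to $d=6$ and $4/(3d+2)$ from there on. For $s=2$, an unknown predictor distribution costs nothing in the exponent exactly when $d\le10$.

When $p$ grows, any fixed gap is detected with probability tending to one if $p\log n=o(n)$. Conversely, a sufficiently small fixed gap cannot be detected if $n$ is at most a constant multiple of $p$.

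Finally, suppose that $\zeta$ and $\eta$ are specified in advance as the first $k$ and the first $d$ coordinate axes. The problem is then whether one given predictor contributes to the mean. No nets are needed, and one pair of blocks gives error probabilities of at most $1/8$. The two priors that yield $n^{-e(1)}$ use exactly these subspaces. So, whenever $s\le1$ or $d\le4s+2$, the minimax rate for this problem is of order $n^{-e(1)}$, with no logarithmic factor.

**7. Discussion.** The coverage condition can be dispensed with in determining the dimension. It is replaced by a lower bound on the strength of the weakest direction, and Theorem 4 identifies the order of that bound.

The theorem also clarifies the role of (A) and (B). They give moment-based tests a null distribution that is free of smoothing bias, but they do not improve the minimax exponent in any case where we have determined it, nor do they move the threshold $4s+2$. What helps is knowledge of the predictor density. The obstacle is visible in (6). A rough dependence of $V$ on $U$ can imitate an additional direction in every cell that holds three or fewer observations. The rate slows down when cells with four observations become rare.

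Several questions remain. For $s>1$ and $d>4s+2$ we have shown only that the exponent lies between $e(s)$ and $e(1)$, both of which are below $e_0$. We have not found the exact logarithmic factors, or the exact dependence on $p$. The lower bounds use binary responses, and additive errors of constant variance may permit faster rates. Our estimator needs $s$, $L$, $c_0$ and $K$, and its search over frames takes time exponential in $p$. It shows what is statistically possible, and is not offered as a computational substitute for IHT.

## APPENDIX: PROOFS OF LEMMAS

PROOF OF LEMMA 1. Let $R$ be the column space of $\eta$. Since $\dim R>k$, some unit vector $w\in R$ is orthogonal to $\zeta$. Every function $G(\zeta^Tx)$ is constant along $w$.

Write $x=\eta y+z$ with $z\in W\cap R^\perp$. If $|y|\le1$ and $|z|\le1$, then $x\in\Omega$. For fixed $z$, the function $y\mapsto G(\zeta^T(\eta y+z))$ is constant along $\eta^Tw$. Therefore

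$$\int_\Omega\{g(\eta^Tx)-G(\zeta^Tx)\}^2\,dx\ge\int_{|z|\le1}\Delta(g)^2\,dz\ge c\Delta(g)^2.$$

The integral over $z$ is absent if $W=R$. The minimum of the left side over $G$ is $\|g(\eta^T\cdot)\|_*^2$. □

PROOF OF LEMMA 2. The two copies of $\Gamma$ are independent. So $ET=|\gamma|^2$ and, by (i),

$$\operatorname{Var}T=2\gamma^T\Sigma\gamma+\operatorname{tr}\Sigma^2\le C(\rho^2|\gamma|^2+\rho^4).$$

In case (ii), Chebyshev's inequality gives $P(T>A\rho^2)\le1/8$ when $A$ is large. With $A$ so fixed, it gives $P(T\le A\rho^2)\le1/8$ in case (iii), provided that $\Delta(g)\ge A'\rho$ and $A'$ is large. In either case, Hoeffding's inequality shows that the majority vote is wrong with probability at most $e^{-b/4}$.

Under $H_0$, rejection requires the matched $\zeta$ to form a significant pair with some $\eta$. Under $H_1$, acceptance requires the matched $\eta$ to form a nonsignificant pair with some $\zeta$. Both probabilities are at most $\exp(Cp\log n-b/4)$. This is at most $1/(Kn)$ when $C_1$ is large. □

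PROOF OF LEMMA 3. On admissible points write $D(y)=\sum_ia_iy_i$. The coefficients are bounded and depend only on the $u_i$. Moreover,

$$a_1=-a_2=\pm\det(\Phi(u_3),\dots,\Phi(u_{M+2})),\qquad|a_i|\le C\ell/r\quad(i\ge3).$$

The last bound holds because the corresponding minors contain the row $\Phi(u_1)^T-\Phi(u_2)^T$.

Let $I$ be a nonempty subset of $\{1,\dots,M+2\}$. By (C1), the conditional probability of admissibility given $(X_i)_{i\in I}$ is at most $C\omega\pi_I$, where

$$\pi_I=\begin{cases}\ell^{-k}r^{k(2-|I|)},&\{1,2\}\subseteq I,\\ r^{k(1-|I|)},&\text{otherwise.}\end{cases} \tag{7}$$

Indeed, each remaining point must fall in a given large cell. In the second case, one of them must in addition fall in the small cell of its partner.

(a) We have $D(\phi)^2\le C\sum_i\phi(X_i)^2$ on admissible points. Apply (7) with $I=\{i\}$, for which $\pi_I=1$.

(b) As a function of $v_1$, $D(\phi)$ equals $a_1\phi(u_1,v_1)$ plus a constant. Hence

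$$\int D(\phi)^2\,dv_1\ge a_1^2\int\{\phi(u_1,v)-\bar\phi(u_1)\}^2\,dv.$$

For fixed $u_1$, the integral of $a_1^2$ over the admissible choices of the other points is at least $c\ell^kr^{kM}$, because the monomials are linearly independent. Now integrate over $u_1$.

(c) If $s\le1$, then $|D(g)|=|g(u_1)-g(u_2)|\le C\ell^s$ on admissible points. If $s>1$, subtract from $g$ its Taylor polynomial of degree $\lceil s\rceil-1$ at $u_0$. This does not change the determinant. On the large cell the remainder is at most $Cr^s$, and its gradient is at most $Cr^{s-1}$. So

$$|D(g)|\le C\ell r^{s-1}+C(\ell/r)r^s\le C\ell r^{s-1}.$$

In both cases admissibility has probability at most $C\omega$.

(d) Let $H=\omega^{-1}D(Y)D(\phi)$, and let $\mathcal F_I$ be generated by $(X_i,Y_i)_{i\in I}$. Apply the variance formula for U-statistics to the symmetrization of $H$. With Jensen's inequality it gives

$$\operatorname{Var}\Gamma(\phi)\le C\sum_{I\ne\varnothing}\nu^{-|I|}E\{E(H|\mathcal F_I)^2\}.$$

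By (C2) and (7),

$$E\{D(Y)^2|\mathcal F_I\}\le C\omega\pi_I\Big(1+\sum_{i\in I}Y_i^2\Big).$$

The quantity $E\{D(\phi)^2|\mathcal F_I\}$ depends only on the predictors. So the conditional Cauchy–Schwarz inequality, (C2) and (3) give

$$E\{E(H|\mathcal F_I)^2\}\le C\pi_I|\phi|_Q^2\le C\pi_I|\phi|_0^2.$$

Since $\nu r^k\ge1$, the factor $\nu^{-|I|}\pi_I$ is at most $1/(\nu^2\ell^k)$ in the first case of (7), and at most $1/\nu$ in the second. □

PROOF OF LEMMA 4. Let $F(y,z)=\psi(y)\xi(z)$ with $\xi\in\Xi$. Suppose that $w^T\nabla F=0$ on $[0,1]^d$ for some $w=(w_y,w_z)$. At a point where $\psi$ is maximal, this reads $w_z\xi'\equiv0$, so $w_z=0$. Then $w_y^T\nabla\psi\equiv0$, and so $w_y=0$ because $\psi$ is nonzero with compact support.

It follows that, for every unit vector $w$,

$$\Psi(\xi,w)=\int_0^1\int_{\{x:\ x,\,x+tw\in[0,1]^d\}}\{F(x+tw)-F(x)\}^2\,dx\,dt>0.$$

The function $\Psi$ is continuous on a compact set, so it has a positive minimum $\Psi_0$.

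If $G$ is constant along $w$, then the increments of $F$ along $w$ equal those of $F-G$. Hence $\int_{[0,1]^d}(F-G)^2\ge\Psi_0/4$. Rescaling and adding over the $J^d$ cubes gives $\Delta(g)^2\ge\lambda^d\alpha^2\Psi_0/4$. □
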